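\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{Joint Asymptotics for Kernel Ridge Regression in Panel Data Models:
A Second Moment Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao, Liu and Shang showed that, in a heterogeneous panel with interactive fixed
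effects, the kernel ridge estimators of the linear coefficients and of the
regression function at a point are jointly asymptotically normal. We give a short,
self-contained proof. After centering at the population ridge solution, two variance
bounds reduce the estimator to a weighted sum of independent errors. Neither
empirical process theory nor a central limit theorem for dependent variables is
needed. The proof also works under weaker hypotheses: the entropy condition and the
smoothness condition on the regressors are dropped, and the limit is centered at the
truth when $T/N^2\to0$, in place of $T/N\to0$.
\end{abstract}

\section{Introduction}

Interactive fixed effects allow the $N$ units of a panel to respond differently to
the same unobserved shocks over $T$ periods. Linear models of this kind were analyzed
by \citet{pesaran} and \citet{bai}, and \citet{sujin} estimated a nonparametric
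version by sieves. \citet{zls}, henceforth ZLS, replaced the sieve by kernel ridge
regression (KRR). Their main result, given as Theorems 3.3 and 3.4 of that paper, is
the joint normal limit of the linear and nonparametric estimators for one unit of a
heterogeneous panel. Their confidence and prediction intervals rest on it.

The proof in ZLS extends the functional Bahadur representation (FBR) of \citet{sc13}
and \citet{cs15}. It uses two contraction mappings, a truncation of the regressors,
an exponential inequality for Hilbert space martingales, chaining and peeling, and a
central limit theorem for mixing sequences. The limiting variance is imported from
\citet{cs15}. We are not aware of another proof of the theorem.

In this paper, we obtain the theorem from the normal equation and second moments.
The centering term in ZLS turns out to be the population ridge solution
$\theta_\eta$. In a suitable inner product, the estimator satisfies the exact identity
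\[
\sqrt T\,\wh D(\wh\theta-\theta_\eta)=T^{-1/2}\sum_{t=1}^T\epsilon_tR_t+\zeta ,
\]
where $\wh D$, $R_t$ and $\zeta$ do not involve the i.i.d.\ errors $\epsilon_t$. One
variance inequality, applied twice, gives $\wh D-I\to0$ and $\zeta\to0$. The second
statement disposes, in one step, of both the approximation error and the error in the
factor proxies. What is left is a weighted sum of independent variables, once we
condition on the regressors. Its variance follows from Pythagoras' theorem. The only
result we quote beyond textbook facts is the covariance inequality (\ref{ibr}).

The tools have a long history. Comparing sample and population ridge solutions
through covariance operators is standard in learning theory; see \citet{smalezhou},
\citet{cdv} and \citet{hkz}, and \citet{mollenhauer} for covariance operators of
mixing data. \citet{sv} use the same centering for inference with i.i.d.\ data.
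Deducing normality from convergence of the Gram matrix is the usual route for series
estimators \citep{newey,huang,cc}. Closest to our limit argument is \citet{tuozou},
who treat linear functionals of KRR in Sobolev spaces conditionally on a design that
is independent of the errors. These results do not contain the panel theorem, in
which the regression error is correlated with the regressors and the law of the
regressors changes with $N$. We take our inner product from \citet{cs15}, the
partialling-out idea from \citet{robinson}, and the doubling argument of Lemma
\ref{lem:var} from \citet{ibr75} and \citet{peligrad}. Our contribution is the short
route through the panel problem and the weaker conditions that come with it.

Section \ref{sec:prelim} sets up the model and the estimator. Section
\ref{sec:hetero} states the results and checks that they imply those of ZLS. All
proofs are in Section \ref{sec:app}. The homogeneous model, which ZLS study
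separately, is not treated here. References to ZLS are to the 2017 arXiv version.

\section{Preliminary}\label{sec:prelim}

\subsection{Panel Data Models with Interactive Fixed Effects}

For $i\le N$ and $t\le T$, let
\[
Y_{it}=g_i(X_{it})+\gamma_{1i}'f_{1t}+\gamma_{2i}'f_{2t}+\epsilon_{it},\qquad
X_{it}=\Gamma_{1i}'f_{1t}+\Gamma_{2i}'f_{2t}+v_{it}\in\mathcal X_i\subseteq\bbR^d .
\]
The factor $f_{1t}\in\bbR^{q_1}$ is observed, $f_{2t}\in\bbR^{q_2}$ is not, and the
loadings are fixed. A bar denotes an average over the $N$ units. As in ZLS,
$\bar\Gamma_2\bar\Gamma_2'$ is invertible, so $q_2\le d$.

We fix one unit $i$ and omit its index where possible, writing $g_0$ for $g_i$. Put
$p=q_1+d$, $f_t=(f_{1t}',f_{2t}')'$ and $Z_t=(f_{1t}',\bar X_t')'\in\bbR^p$.
Averaging the equation for $X_{it}$ gives
\begin{equation}\label{Z}
Z_t=Bf_t+\wt v_t,\qquad
B=\begin{pmatrix}I&0\\ \bar\Gamma_1'&\bar\Gamma_2'\end{pmatrix},\qquad
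\wt v_t=\begin{pmatrix}0\\ \bar v_t\end{pmatrix}.
\end{equation}
Solving for $f_{2t}$ and substituting, we get, for a nonrandom $\beta_0\in\bbR^p$,
\begin{equation}\label{model}
Y_t=g_0(X_t)+Z_t'\beta_0+e_t,\qquad e_t=\epsilon_t-\Delta\bar v_t,\qquad
\Delta=\gamma_{2i}'(\bar\Gamma_2\bar\Gamma_2')^{-1}\bar\Gamma_2 .
\end{equation}
Let $U_t=(X_t,Z_t)$. A variable without its time index means its value at $t=1$. The
law of $(f,X)$ does not depend on $N$, but that of $Z$ does.

Limits are taken along any sequence with $N\to\infty$ and $T\to\infty$. Constants
$C$ do not depend on $(N,T)$, and bounds are asserted for large $N$ and $T$. We write
$|\cdot|$ for the Euclidean norm and $\|\xi\|_s=(E|\xi|^s)^{1/s}$.

\subsection{Kernel Ridge Regression}

Let $\cH$ be a reproducing kernel Hilbert space on $\mathcal X_i$ with orthonormal
basis $\{\varphi_\nu/\sqrt{\rho_\nu}\}_{\nu\ge1}$, where
$0<\rho_1\le\rho_2\le\cdots<\infty$ and the $\varphi_\nu$ are orthonormal in
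$L^2(P_X)$. For $\theta=(\beta,g)\in\Theta=\bbR^p\times\cH$ and $u=(x,z)$, write
$\theta(u)=g(x)+z'\beta$. Given a nonrandom $\eta=\eta_{N,T}>0$, the estimator
$\wh\theta=(\wh\beta,\wh g)$ of $\theta_0=(\beta_0,g_0)$ minimizes
\begin{equation}\label{krr}
\frac1{2T}\sum_{t=1}^T\{Y_t-\theta(U_t)\}^2+\frac\eta2\|g\|_{\cH}^2 .
\end{equation}

Let $\Pi$ be the $L^2$ projection onto the closure of $\{g(X):g\in\cH\}$, applied
coordinatewise. Define
\[
\pi_\nu=E\{Z\varphi_\nu(X)\},\qquad G(X)=\Pi Z=\sum_\nu\pi_\nu\varphi_\nu(X),\qquad
\Omega=E\{(Z-\Pi Z)(Z-\Pi Z)'\}.
\]
ZLS take the $\varphi_\nu$ to be complete in $L^2(P_X)$, and then $G(X)=E(Z|X)$ as in
their definition. We do not require completeness. This leaves room for an intercept
in $f_{1t}$, which makes $\Omega$ singular in the complete case.

\begin{Assumption}\label{A1}
$E|Z|^2<\infty$, and the eigenvalues of $\Omega$ lie in a fixed interval
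$[c_1,c_2]\subset(0,\infty)$.
\end{Assumption}

Following \citet{cs15}, give $\Theta$ the inner product and norm
\[
\ip{\theta_1,\theta_2}=E\{\theta_1(U)\theta_2(U)\}+\eta\ip{g_1,g_2}_{\cH},\qquad
\|\theta\|^2=\ip{\theta,\theta}.
\]
Since $Z-G(X)$ is orthogonal to the range of $\Pi$,
\begin{equation}\label{pyth}
E\{\theta(U)^2\}=\beta'\Omega\beta+E[\{g(X)+G(X)'\beta\}^2]\ge c_1|\beta|^2 .
\end{equation}
Hence, for each $(N,T)$, this norm is equivalent to $|\beta|+\|g\|_{\cH}$, and
$\Theta$ is a separable Hilbert space. By the Riesz theorem there are elements
$R_t\in\Theta$ and a self-adjoint operator $0\le P\le I$ with
\[
\ip{R_t,\theta}=\theta(U_t),\qquad \ip{P\theta_1,\theta_2}=\eta\ip{g_1,g_2}_{\cH}.
\]
With $(R\otimes R)\theta=\ip{R,\theta}R$, the definition of the inner product says
\begin{equation}\label{id}
E(R\otimes R)+P=I .
\end{equation}
Finally, set
\[
h^{-1}=\sum_\nu\frac1{1+\eta\rho_\nu},\qquad
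K_x=\sum_\nu\frac{\varphi_\nu(x)}{1+\eta\rho_\nu}\varphi_\nu .
\]

\section{Heterogeneous Model}\label{sec:hetero}

\subsection{Estimation Procedure}

The gradient of the convex function (\ref{krr}) is
\[
S(\theta)=\wh D\theta-\frac1T\sum_{t=1}^TY_tR_t,\qquad
\wh D=\frac1T\sum_{t=1}^TR_t\otimes R_t+P .
\]
So $\wh\theta$ solves $S(\wh\theta)=0$. It exists and is unique when $\wh D$ is
invertible, which we show has probability tending to one. By (\ref{id}), the
population equation $ES(\theta)=0$ has the solution
\begin{equation}\label{center}
\theta_\eta=(\beta_\eta,g_\eta)=E(YR)=(I-P)\theta_0+E(eR).
\end{equation}

\subsection{Rate of Convergence}\label{sec:rate}

Let $\cF_a^b=\sigma(f_t:a\le t\le b)$ and
\[
\phi(m)=\sup\bigl\{|\Pr(F_1|F_2)-\Pr(F_1)|:\ n\ge1,\ F_1\in\cF_1^n,\
F_2\in\cF_{n+m}^\infty,\ \Pr(F_2)>0\bigr\}.
\]

\begin{Assumption}\label{A2}
The families $\{f_t\}$, $\{v_{jt}\}$ and $\{\epsilon_{jt}\}$ are mutually independent.
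Each of the last two is i.i.d.\ with mean zero. The sequence $\{f_t\}$ is strictly
stationary with $\sum_m\phi(m)<\infty$. The moments $E|f|^4$, $E|v_{11}|^4$ and
$\sigma_\epsilon^2=E\epsilon^2$ are finite, and $|\Delta|\le C$.
\end{Assumption}

\begin{Assumption}\label{A3}
$g_0\in\cH$ and $c_\varphi=\sup_\nu\sup_x|\varphi_\nu(x)|<\infty$.
\end{Assumption}

These follow from the assumptions of ZLS, who require moments of some order
$\alpha>4$ and $\sum_m\phi(m)^{1-4/\alpha}<\infty$.\footnote{We read ZLS as their
proofs do. The factors are jointly stationary, and constants are uniform in $N$. Two
misprints are corrected: their display for $h_i$ omits the reciprocal, and their
moment condition repeats $f_{1t}$ in place of $f_{2t}$. Kernels of finite rank are
excluded, there and here, by $h\to0$.} Our rate conditions are
\begin{equation}\label{rates}
h\to0,\qquad Nh\to\infty,\qquad Th^2\to\infty .
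\end{equation}

\begin{Theorem}\label{thm:rate}
Under Assumptions \ref{A1}--\ref{A3} and (\ref{rates}),
\[
\|\theta_\eta-\theta_0\|=O(\eta^{1/2}+N^{-1}),\qquad
\|\wh\theta-\theta_\eta\|=O_P\{(Th)^{-1/2}\}.
\]
Thus $\|\wh\theta-\theta_0\|=O_P(r)$ with $r=(Th)^{-1/2}+\eta^{1/2}+N^{-1}$.
\end{Theorem}

\subsection{Joint Asymptotic Distribution}\label{sec:joint}

The FBR is a by-product of our argument. It is not used for the limit theorems.

\begin{Theorem}\label{thm:fbr}
Under the conditions of Theorem \ref{thm:rate},
$\|\wh\theta-\theta_0+S(\theta_0)\|=O_P(T^{-1/2}h^{-1}r)$.
\end{Theorem}

The next two theorems are the main results.

\begin{Theorem}\label{thm:joint}
Suppose that Assumptions \ref{A1}--\ref{A3} and (\ref{rates}) hold, and that
$hE\{K_{x_0}(X)^2\}\to\sigma_{x_0}^2$ at a point $x_0\in\mathcal X_i$. Then
\begin{equation}\label{clt}
\begin{pmatrix}\sqrt T\,\Omega^{1/2}(\wh\beta-\beta_\eta)\\[2pt]
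\sqrt{Th}\,\{\wh g(x_0)-g_\eta(x_0)\}\end{pmatrix}
\overset d\to N\left(0,\ \sigma_\epsilon^2
\begin{pmatrix}I_p&0\\0&\sigma_{x_0}^2\end{pmatrix}\right).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:unbiased}
If in addition $T\eta\to0$ and $T/N^2\to0$, then (\ref{clt}) holds with
$(\beta_0,g_0)$ in place of $(\beta_\eta,g_\eta)$.
\end{Theorem}

In particular, for bounded $z_0$ and $u_0=(x_0,z_0)$, Theorem \ref{thm:unbiased} gives
$\sqrt{Th}\{\wh\theta(u_0)-\theta_0(u_0)\}\overset d\to
N(0,\sigma_\epsilon^2\sigma_{x_0}^2)$, the limit behind the intervals of ZLS.

\begin{Remark}[The theorems of ZLS follow]\label{rem:zls}
We compare the hypotheses, the centering and the covariance.

(a) \emph{Hypotheses.} Theorem 3.3 of ZLS assumes $h\to0$, $Nh\to\infty$ and
$a_M=o(T^{-1/2}h^{1/2})$, where
\[
a_M=r_Mh^{-1/2}T^{1/\alpha-1/2}(h^{-1/2}+T^{1/\alpha})J\sqrt{\log N+\log\log(TJ)}
+h^{-1/2}T^{2/\alpha-1},
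\]
$r_M=(Th)^{-1/2}+\eta^{1/2}+(Nh)^{-1/2}$, and $J$ is an entropy integral. Packing
numbers are at least one, so $J\ge\sqrt{\log2}$. Hence
$Ca_M\ge T^{-1/2}h^{-1}r_M\ge T^{-1}h^{-3/2}$. Their condition therefore forces
$Th^4\to\infty$, and (\ref{rates}) holds. Their Theorem 3.4 adds $T\eta\to0$,
$T/N\to0$ and a smoothness condition on $G$, which is more than Theorem
\ref{thm:unbiased} needs.

(b) \emph{Centering.} ZLS write $R=(H_U,T_U)$ and
$(\beta_0^\star,g_0^\star)=(I-P)\theta_0$. They center at $\beta_0^\star+E(eH_U)$ and
$g_0^\star(x_0)+E\{eT_U(x_0)\}$. By (\ref{center}), these are $\beta_\eta$ and
$g_\eta(x_0)$.

(c) \emph{Covariance.} The matrix in their Theorem 3.3 is
\[
\sigma_\epsilon^2\begin{pmatrix}\Omega^{-1}&\Omega^{-1}(\alpha_{x_0}+\beta_{x_0})\\
(\alpha_{x_0}+\beta_{x_0})'\Omega^{-1}&
\sigma_{x_0}^2+2\beta_{x_0}'\Omega^{-1}\alpha_{x_0}+\beta_{x_0}'\Omega^{-1}\beta_{x_0}
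\end{pmatrix},
\]
where, in terms of the eigenfunctions,
\[
\alpha_{x_0}=\lim\sqrt h\sum_\nu
\frac{\eta\rho_\nu\varphi_\nu(x_0)\pi_\nu}{(1+\eta\rho_\nu)^2},\qquad
\beta_{x_0}=-\lim\sqrt h\sum_\nu\frac{\varphi_\nu(x_0)\pi_\nu}{1+\eta\rho_\nu}.
\]
By (\ref{weak}) below, both limits exist and are zero. So the matrix is always
$\sigma_\epsilon^2\,\mathrm{diag}(\Omega^{-1},\sigma_{x_0}^2)$, as in their Theorem
3.4. ZLS treat $\Omega$ as fixed. Since it may vary with $N$, we standardize by
$\Omega^{1/2}$. Whenever $\Omega$ converges, Slutsky's lemma gives their form.

The conditions of their Theorem 3.1 also imply (\ref{rates}), and $r\le r_M$. Under
those conditions, which their proof of the FBR uses as well, Theorems \ref{thm:rate}
and \ref{thm:fbr} give their rate $r_M$ and their remainder $a_M$.
\end{Remark}

\begin{Remark}
ZLS expected a bias that could not be removed when $T\ge N$. Theorem
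\ref{thm:unbiased} shows that the bias is negligible for $T=o(N^2)$, the range found
by \citet{pesaran} in the linear model. Also, if $\rho_\nu\asymp\nu^{2k}$, then
$h\asymp\eta^{1/(2k)}$. Undersmoothing, $T\eta\to0$, is then compatible with
$Th^2\to\infty$ for every $k>1$, whereas $Th^4\to\infty$ requires $k>2$.
\end{Remark}

\section{Appendix}\label{sec:app}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

Assumptions \ref{A1}--\ref{A3} and (\ref{rates}) are in force throughout. Expanding
the fourth moment of an i.i.d.\ average gives $\|\bar v\|_4\le CN^{-1/2}$. We use the
following inequality of \citet{ibr62}; see also \citet[Section 1]{bradley}. If real,
square integrable variables $\xi$ and $\xi'$ are measurable with respect to $\cF_1^n$
and $\cF_{n+m}^\infty$, respectively, then
\begin{equation}\label{ibr}
|\mathrm{Cov}(\xi,\xi')|\le2\phi(m)^{1/2}\|\xi\|_2\|\xi'\|_2 .
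\end{equation}

\subsection{Proofs in Section \ref{sec:rate}}

The first lemma says that variances obey the i.i.d.\ bound up to a constant. The
second bounds $R$.

\begin{lemma}\label{lem:var}
Let $\xi_t=\Phi(f_t,v_{1t},\dots,v_{Nt})$ take values in a separable Hilbert space,
with $E\|\xi_1\|^2<\infty$. Then
$E\|\sum_{t=1}^T(\xi_t-E\xi_t)\|^2\le CT\,E\|\xi_1\|^2$, where $C$ depends only on
$\phi$.
\end{lemma}

\begin{proof}
Summing over the coordinates in an orthonormal basis, we may take $\xi_t$ real,
centered and of variance one. Let $L_n=\sum_{t\le n}\xi_t$, $s_n=\|L_n\|_2$ and
$L'=L_{2n+m}-L_{n+m}$. Given all the factors, $L_n$ and $L'$ are independent, and
their conditional means are measurable with respect to $\cF_1^n$ and
$\cF_{n+m}^\infty$. So (\ref{ibr}) gives $|E(L_nL')|\le2\phi(m)^{1/2}s_n^2$. Since
$\|L_{2n}-L_n-L'\|_2\le2m$,
\[
s_{2n}\le\sqrt2\,\{1+\phi(m)^{1/2}\}s_n+2m .
\]
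As $\phi$ is nonincreasing and summable, $\phi(m)\le C/m$. Taking $n=2^k$ and
$m=\lceil2^{k/4}\rceil$, we see that $y_k=2^{-k/2}s_{2^k}$ satisfies
$y_{k+1}\le(1+C2^{-k/8})y_k+C2^{-k/4}$, and so is bounded. The binary expansion of $T$
now gives $s_T\le C\sum_{2^k\le T}2^{k/2}\le C\sqrt T$.
\end{proof}

\begin{lemma}\label{lem:norm}
We have $\eta/h\to0$, $\|B\|\le C$ and $\|Z\|_4\le C$. For all $\theta=(\beta,g)$,
\begin{equation}\label{norms}
|\beta|+\|g(X)\|_2+\sqrt h\,\sup_x|g(x)|\le C\|\theta\| .
\end{equation}
Consequently $\|R\|\le C(h^{-1/2}+|Z|)$ and $E\|R\|^4\le Ch^{-2}$.
\end{lemma}

\begin{proof}
Since $h>0$, the series $\sum_\nu\rho_\nu^{-1}$ converges. It dominates
$\eta/h=\sum_\nu\eta/(1+\eta\rho_\nu)$ term by term. Hence $\eta\le Ch\to0$, and then
$\eta/h\to0$ by dominated convergence.

The matrix $\Lambda=E\{(f-\Pi f)(f-\Pi f)'\}$ does not depend on $N$. By (\ref{Z}),
$Z-\Pi Z$ is within $CN^{-1/2}$ of $B(f-\Pi f)$ in $L^2$. So the eigenvalues of
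$B\Lambda B'$ eventually lie in $[c_1/2,2c_2]$. This matrix has rank $p$ and $\Lambda$
has order $q_1+q_2\le p$, so $\Lambda$ is nonsingular. (In particular, Assumption
\ref{A1} forces $q_2=d$, here as in ZLS.) Now $\lambda_{\min}(\Lambda)BB'\le2c_2I$
bounds $B$, and (\ref{Z}) bounds $\|Z\|_4$.

By (\ref{pyth}), $|\beta|\le C\|\theta\|$, and thus
$\|g(X)\|_2\le\|\theta(U)\|_2+|\beta|\|Z\|_2\le C\|\theta\|$. For
$g=\sum_\nu g_\nu\varphi_\nu$, Cauchy--Schwarz gives
\[
h\,g(x)^2\le c_\varphi^2\sum_\nu(1+\eta\rho_\nu)g_\nu^2
=c_\varphi^2\{\|g(X)\|_2^2+\eta\|g\|_{\cH}^2\}\le C\|\theta\|^2 .
\]
The bounds on $R$ follow from $\|R\|=\sup_{\|\theta\|\le1}|g(X)+Z'\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $\delta=\theta_\eta-\theta_0$. Since $E(\epsilon R)=0$, (\ref{center}) gives
\[
\ip{\delta,\theta}=-\Delta E\{\bar v\,\theta(U)\}-\eta\ip{g_0,g}_{\cH}.
\]
The $v_{j1}$ are centered and independent of $f$, and those with $j\ne i$ are
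independent of $X$. Therefore
$E\{\bar v\,\theta(U)\}=N^{-1}E\{v_{i1}g(X)\}+E(\bar v\wt v')\beta$, which has norm at
most $CN^{-1}\|\theta\|$ by (\ref{norms}). Also
$\eta|\ip{g_0,g}_{\cH}|\le\eta^{1/2}\|g_0\|_{\cH}\|\theta\|$. Hence
$\|\delta\|\le C(N^{-1}+\eta^{1/2})$.

Write $Y_t-\theta_\eta(U_t)=\epsilon_t+b_t$ with $b_t=-\Delta\bar v_t-\delta(U_t)$.
We have
\[
\wh D(\wh\theta-\theta_\eta)=-S(\theta_\eta)
=\frac1T\sum_{t=1}^T(\epsilon_t+b_t)R_t-P\theta_\eta ,
\]
and this has mean zero by the definition of $\theta_\eta$. So $P\theta_\eta=E(bR)$, and
\begin{equation}\label{key}
\sqrt T\,\wh D(\wh\theta-\theta_\eta)=\frac1{\sqrt T}\sum_{t=1}^T\epsilon_tR_t+\zeta,
\qquad \zeta=\frac1{\sqrt T}\sum_{t=1}^T\{b_tR_t-E(bR)\}.
\end{equation}

We now apply Lemma \ref{lem:var} twice. The operator $R\otimes R$ has Hilbert--Schmidt
norm $\|R\|^2$, and that norm dominates the operator norm. By (\ref{id}),
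\begin{equation}\label{D}
E\|\wh D-I\|^2\le\frac CT\,E\|R\|^4\le\frac C{Th^2}\to0 .
\end{equation}
Next let $\lambda=N^{-1/2}+\eta^{1/2}$. From $\|\delta(U)\|_2\le\|\delta\|$ and
$|\delta(U)|\le\|\delta\|\|R\|$ we get $\|b\|_2\le C\lambda$ and
$\|b\|_4\le Ch^{-1/2}\lambda$. Hence, by Lemma \ref{lem:norm} and $Nh\to\infty$,
\begin{equation}\label{zeta}
E\|\zeta\|^2\le CE(b^2\|R\|^2)\le C\bigl(h^{-1}\|b\|_2^2+\|b\|_4^2\|Z\|_4^2\bigr)
\le C\lambda^2/h\to0 .
\end{equation}

By (\ref{D}), the event $\mathcal E=\{\|\wh D-I\|\le1/2\}$ has probability tending to
one, and on it $\|\wh D^{-1}\|\le2$. The first term on the right of (\ref{key}) has
mean square norm $\sigma_\epsilon^2E\|R\|^2\le C/h$. Thus
$\|\wh\theta-\theta_\eta\|=O_P\{(Th)^{-1/2}\}$.
\end{proof}

\subsection{Proofs in Section \ref{sec:joint}}

\begin{proof}[Proof of Theorem \ref{thm:fbr}]
Since $0=S(\wh\theta)=S(\theta_0)+\wh D(\wh\theta-\theta_0)$, the remainder equals
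$(I-\wh D)(\wh\theta-\theta_0)$. Apply (\ref{D}) and Theorem \ref{thm:rate}.
\end{proof}

For the remaining proofs, fix $a\in\bbR^p$ and $a_0\in\bbR$, and define $w\in\Theta$ by
\begin{equation}\label{w}
\ip{w,\theta}=a'\Omega^{1/2}\beta+a_0\sqrt h\,g(x_0)\qquad
\text{for all }\theta=(\beta,g).
\end{equation}
By (\ref{norms}), $\|w\|\le C$. The next lemma identifies the variance. Its point is
that $w(U)$ is approximately a linear combination of $Z-G(X)$ and $K_{x_0}(X)$, which
are orthogonal.

\begin{lemma}\label{lem:w}
If $hE\{K_{x_0}(X)^2\}\to\sigma_{x_0}^2$, then
$E\{w(U)^2\}\to|a|^2+a_0^2\sigma_{x_0}^2$.
\end{lemma}

\begin{proof}
Let $\kappa=\sqrt hK_{x_0}=\sum_\nu\kappa_\nu\varphi_\nu$. Its coefficients satisfy
$|\kappa_\nu|\le c_\varphi\sqrt h$ and
$\sum_\nu(1+\eta\rho_\nu)\kappa_\nu^2\le c_\varphi^2$. So $\kappa\in\cH$, and
$E\{\kappa(X)g(X)\}+\eta\ip{\kappa,g}_{\cH}=\sqrt h\,g(x_0)$ for all $g\in\cH$.

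Choose $m\to\infty$ so slowly that $\eta\rho_m+hm\to0$, and put
$G_m=\sum_{\nu\le m}\pi_\nu\varphi_\nu$. By (\ref{Z}) and Bessel's inequality,
\[
\tau^2:=\|G(X)-G_m(X)\|_2^2
\le2\|B\|^2\sum_{\nu>m}|E\{f\varphi_\nu(X)\}|^2+2E|\bar v|^2\to0 ,
\]
because the sum is the tail of a convergent series that does not depend on $N$.
Splitting at $m$ and using Cauchy--Schwarz, we obtain
\begin{equation}\label{weak}
\sum_\nu|\pi_\nu||\kappa_\nu|\le c_\varphi\bigl(\sqrt{hm}\,\|Z\|_2+\tau\bigr)\to0 .
\end{equation}
In particular, $E\{\kappa(X)Z\}\to0$.

Let $z=\Omega^{-1/2}a$ and $\wt w=(z,\ a_0\kappa-z'G_m)\in\Theta$, so that
\[
\wt w(U)=z'\{Z-G(X)\}+a_0\kappa(X)+z'\{G(X)-G_m(X)\}.
\]
Since $E[\{Z-G(X)\}\theta(U)]=\Omega\beta$, comparison with (\ref{w}) gives
\[
\ip{\wt w-w,\theta}=a_0E\{\kappa(X)Z'\}\beta+z'E[\{G(X)-G_m(X)\}\theta(U)]
-\eta\ip{z'G_m,g}_{\cH}.
\]
The three terms are bounded by $C\|\theta\|$ times $|E\{\kappa(X)Z\}|$, $\tau$ and
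$(\eta\rho_m)^{1/2}$, respectively. For the last we use
$\|z'G_m\|_{\cH}^2\le\rho_m|z|^2\|Z\|_2^2$. Hence $\|\wt w-w\|\to0$, and $w(U)$ is
within $o(1)$ in $L^2$ of $z'\{Z-G(X)\}+a_0\kappa(X)$. These two terms are orthogonal,
with second moments $|a|^2$ and $a_0^2hE\{K_{x_0}(X)^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
The scalar product of $(a,a_0)$ with the vector in (\ref{clt}) is
$\sqrt T\ip{w,\wh\theta-\theta_\eta}$. Let $\wh w=\wh D^{-1}w$ on $\mathcal E$ and
$\wh w=w$ otherwise, so that $\|\wh w-w\|\le2\|\wh D-I\|\|w\|=o_P(1)$. Since $\wh D$
is self-adjoint, (\ref{key}) and (\ref{zeta}) give
\[
\sqrt T\ip{w,\wh\theta-\theta_\eta}=\sum_{t=1}^T\omega_t\epsilon_t+o_P(1),\qquad
\omega_t=T^{-1/2}\ip{\wh w,R_t}.
\]
Put $s^2=|a|^2+a_0^2\sigma_{x_0}^2$. By (\ref{D}), (\ref{id}) and Lemma \ref{lem:w},
\[
\sum_{t=1}^T\omega_t^2=\ip{\wh w,(\wh D-P)\wh w}=\ip{w,(I-P)w}+o_P(1)
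=E\{w(U)^2\}+o_P(1)=s^2+o_P(1).
\]
By Lemma \ref{lem:norm},
\[
\max_{t\le T}\omega_t^4\le\|\wh w\|^4\,T^{-2}\sum_{t=1}^T\|R_t\|^4
=O_P\{(Th^2)^{-1}\}=o_P(1).
\]
The weights $\omega_t$ are functions of $U_1,\dots,U_T$, and so are independent of the
errors $\epsilon_t$. The characteristic function $\chi$ of $\epsilon$ satisfies
$\log\chi(y)=-\sigma_\epsilon^2y^2/2+o(y^2)$ as $y\to0$. Therefore
\[
E\Bigl\{\exp\Bigl(\mathrm i\sum_t\omega_t\epsilon_t\Bigr)\Bigm|U_1,\dots,U_T\Bigr\}
=\prod_t\chi(\omega_t)\to\exp(-\sigma_\epsilon^2s^2/2)
\]
in probability. By bounded convergence, the unconditional expectation has the same
limit. As $(a,a_0)$ is arbitrary, L\'evy's continuity theorem gives (\ref{clt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbiased}]
By Theorem \ref{thm:rate} and $\|w\|\le C$,
\[
\sqrt T\,|\ip{w,\theta_\eta-\theta_0}|\le C\bigl(\sqrt{T\eta}+\sqrt T/N\bigr)\to0 .
\]
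So replacing $\theta_\eta$ by $\theta_0$ does not change the limit.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Bai(2009)]{bai}
Bai, J. (2009). Panel data models with interactive fixed effects.
\emph{Econometrica}, 77:1229--1279.

\bibitem[Bradley(2005)]{bradley}
Bradley, R.~C. (2005). Basic properties of strong mixing conditions. A survey and
some open questions. \emph{Probability Surveys}, 2:107--144.

\bibitem[Caponnetto and De~Vito(2007)]{cdv}
Caponnetto, A. and De~Vito, E. (2007). Optimal rates for the regularized
least-squares algorithm. \emph{Foundations of Computational Mathematics}, 7:331--368.

\bibitem[Chen and Christensen(2015)]{cc}
Chen, X. and Christensen, T.~M. (2015). Optimal uniform convergence rates and
asymptotic normality for series estimators under weak dependence and weak conditions.
\emph{Journal of Econometrics}, 188:447--465.

\bibitem[Cheng and Shang(2015)]{cs15}
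Cheng, G. and Shang, Z. (2015). Joint asymptotics for semi-nonparametric regression
models with partially linear structure. \emph{The Annals of Statistics}, 43:1351--1390.

\bibitem[Hsu et~al.(2014)]{hkz}
Hsu, D., Kakade, S.~M., and Zhang, T. (2014). Random design analysis of ridge
regression. \emph{Foundations of Computational Mathematics}, 14:569--600.

\bibitem[Huang(2003)]{huang}
Huang, J.~Z. (2003). Local asymptotics for polynomial spline regression.
\emph{The Annals of Statistics}, 31:1600--1635.

\bibitem[Ibragimov(1962)]{ibr62}
Ibragimov, I.~A. (1962). Some limit theorems for stationary processes.
\emph{Theory of Probability and its Applications}, 7:349--382.

\bibitem[Ibragimov(1975)]{ibr75}
Ibragimov, I.~A. (1975). A note on the central limit theorems for dependent random
variables. \emph{Theory of Probability and its Applications}, 20:135--141.

\bibitem[Mollenhauer et~al.(2020)]{mollenhauer}
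Mollenhauer, M., Klus, S., Sch\"utte, C., and Koltai, P. (2020). Kernel
autocovariance operators of stationary processes: estimation and convergence.
arXiv:2004.00891.

\bibitem[Newey(1997)]{newey}
Newey, W.~K. (1997). Convergence rates and asymptotic normality for series
estimators. \emph{Journal of Econometrics}, 79:147--168.

\bibitem[Peligrad(1982)]{peligrad}
Peligrad, M. (1982). Invariance principles for mixing sequences of random variables.
\emph{The Annals of Probability}, 10:968--981.

\bibitem[Pesaran(2006)]{pesaran}
Pesaran, M.~H. (2006). Estimation and inference in large heterogeneous panels with a
multifactor error structure. \emph{Econometrica}, 74:967--1012.

\bibitem[Robinson(1988)]{robinson}
Robinson, P.~M. (1988). Root-$N$-consistent semiparametric regression.
\emph{Econometrica}, 56:931--954.

\bibitem[Shang and Cheng(2013)]{sc13}
Shang, Z. and Cheng, G. (2013). Local and global asymptotic inference in smoothing
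spline models. \emph{The Annals of Statistics}, 41:2608--2638.

\bibitem[Singh and Vijaykumar(2023)]{sv}
Singh, R. and Vijaykumar, S. (2023). Kernel ridge regression inference with
applications to preference data. arXiv:2302.06578, revised July 2026.

\bibitem[Smale and Zhou(2007)]{smalezhou}
Smale, S. and Zhou, D.-X. (2007). Learning theory estimates via integral operators
and their approximations. \emph{Constructive Approximation}, 26:153--172.

\bibitem[Su and Jin(2012)]{sujin}
Su, L. and Jin, S. (2012). Sieve estimation of panel data models with cross section
dependence. \emph{Journal of Econometrics}, 169:34--47.

\bibitem[Tuo and Zou(2024)]{tuozou}
Tuo, R. and Zou, L. (2024). Asymptotic theory for linear functionals of kernel ridge
regression. arXiv:2403.04248.

\bibitem[Zhao et~al.(2017)]{zls}
Zhao, S., Liu, R., and Shang, Z. (2017). Statistical inference on panel data models:
a kernel ridge regression method. arXiv:1703.03031. Published in \emph{Journal of
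Business \& Economic Statistics}, 39:325--337 (2021).
\end{thebibliography}

\end{document}
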